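% Claude. Autonomous unpublished manuscript
\magnification=1200
\def\N{{\bf N}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}
\def\cl{{\rm cl}}
\centerline{\bf Betti numbers, counter machines and}
\centerline{\bf the third busy beaver function}
\bigskip
{\bf Abstract.} Let $b_k(N)$ be the largest finite $k$th Betti number of a group with a presentation of length $\leq N$. A. Nabutovsky and S. Weinberger proved that for every $k\geq 3$ this function grows as the third busy beaver function. Their proof depends on Higman's embedding theorem, on finitely presented acyclic groups, and on the method of moving markers. We give a short direct proof that uses none of these. The groups are explicit HNN extensions whose $k$th Betti number counts, up to a finite error, the components of the configuration graph of a counter machine.
\par
We also give a short proof of the companion theorem about all dimensions at once. Only there is Higman's theorem used.
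\medskip\noindent
{\bf Keywords:} Betti numbers, finitely presented groups, Stallings--Bieri groups, counter machines, busy beaver function.

\bigskip\noindent
{\bf 0. Introduction.}
\medskip
In [15] A. Nabutovsky and S. Weinberger determined how large a finite Betti number of a group can be in terms of the length of a presentation. In each dimension $k\geq 3$ the answer is given by the third busy beaver function. The upper bound is not hard. For the lower bound they use moving markers to build recursively enumerable sets with huge finite complements, and then apply the realization theorem of G. Baumslag, E. Dyer and C. Miller [3]. That theorem is deep. It requires G. Higman's embedding theorem [9], a universal finitely presented acyclic group, and iterated suspensions of groups. P. Michel [13] later studied dimension two and short presentations, and M. Bridson [5] refined the realization theorem. We know of no proof of the lower bound that avoids this machinery.
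\par
Is it necessary? A growth estimate does not require us to prescribe a Betti number exactly, nor to control the other dimensions. Once these demands are dropped, the groups can be written down. We start from an aspherical complex whose homology, apart from a finite-dimensional part, comes from $k$-tori indexed by the points of $\Z^d$. Affine maps of $\Z^d$ induce self-maps of this complex. Gluing in a cylinder along two such maps makes infinitely many pairs of tori homologous at the cost of finitely many relators. So the $k$th Betti number counts the classes of an equivalence relation generated by affine rules (section 1). In section 2 we make such rules imitate a counter machine. The theorem of Nabutovsky and Weinberger follows in section 3 (Theorem 3.1). Besides elementary topology, the proof quotes only Post's theorem, the universality of counter machines, and the asphericity of graphs of aspherical spaces.
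\par
The ingredients have the following origins. For $d=1$ our basic groups are those of J. Stallings [17] and R. Bieri [4]. J. Conway [6] simulated counter machines by affine maps on arithmetic progressions. S. Aanderaa and D. Cohen [1] realized affine rules by HNN extensions of $\Z^2*\Z$ in their treatment of the word problem, and I. Kazachkov [11] recently used such rules for a membership problem. Those arguments ask whether two given configurations are connected. We have to count all the components, including those of configurations that no legitimate computation visits. A similar issue arises in the work of S. Kurtz and J. Simon [12], and our remedy, restarting under a clock, is a standard one. Machines were used to produce $L^2$-Betti numbers by \L. Grabowski [7]. What appears to be new here is Proposition 1.1 and its combination with Proposition 2.2.
\par
Section 4 is not needed for the main theorem. It recovers the result of [15] on whole sequences of Betti numbers, in a sharper form that answers Question 3.4 of [15]. There we do use Higman's theorem, and the group theory is a shortened rational version of arguments from [2] and [3].
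\par
Throughout, $0\in\N$, homology has rational coefficients, and $b_k(G)=\dim H_k(G)\in\N\cup\{\infty\}$.

\bigskip\noindent
{\bf 1. Groups that count equivalence classes.}
\medskip\noindent
{\bf Definitions.} A map $\alpha:\Z^d\to\Z^d$ is {\it admissible} if $\alpha(v)=Dv+c$, where $c\in\Z^d$ and $D$ is a diagonal matrix with positive integers on the diagonal. A {\it system of rules} $R$ consists of a number $d\geq 1$, a nonempty finite set $P$, and finitely many {\it rules}
$$(p,\alpha(v))\sim(q,\beta(v))\qquad\hbox{for all }v\in\Z^d,$$
where $p,q\in P$ and $\alpha,\beta$ are admissible. Let $\cl(R)$ be the number of classes of the equivalence relation that the rules generate on $P\times\Z^d$.
\medskip\noindent
{\bf Proposition 1.1.} Let $k\geq 3$. From a system of rules $R$ one can compute a finite presentation of a group $G$ such that
$$\cl(R)\leq b_k(G)\leq \cl(R)+C$$
for some finite $C=C(k,R)$.
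\medskip\noindent
{\bf Proof of Proposition 1.1:} {\it The building block.} Let $Y$ be $\R^d$, with its unit cubical cell structure, together with an oriented circle attached at each point of $\Z^d$. It is aspherical, and its fundamental group $L$ is free on the circles $t_v$, $v\in\Z^d$. The free abelian group
$$\Lambda=\{(\lambda_1,\ldots,\lambda_k)\in(\Z^d)^k:\ \lambda_1+\cdots+\lambda_k=0\}$$
acts freely on $Y^k$ by translations. The quotient $E=Y^k/\Lambda$ is aspherical. Since $(\R^d)^k$ is invariant and contractible, $K=\pi_1(E)$ is the semidirect product of $L^k$ and $\Lambda$. If $t_{i,v}$ denotes $t_v$ in the $i$th factor, the action is $\lambda t_{i,v}\lambda^{-1}=t_{i,v+\lambda_i}$.
\par
The group $K$ has the following finite presentation. The generators are a basis of $\Lambda$ and $t_{1,0},\ldots,t_{k,0}$. The relations say that $\Lambda$ is abelian, that $t_{i,0}$ commutes with a basis of $\{\lambda\in\Lambda:\lambda_i=0\}$, and that the $t_{i,0}$ commute with each other. Indeed, these relations imply that $\lambda t_{i,0}\lambda^{-1}$ depends only on $i$ and $\lambda_i$. This defines elements $t_{i,v}$ on which $\Lambda$ acts correctly. As $k\geq 3$, for $i\neq j$ and any $v,w$ there is $\lambda\in\Lambda$ with $\lambda_i=v$ and $\lambda_j=w$. Conjugating $[t_{i,0},t_{j,0}]=1$ by $\lambda$ gives $[t_{i,v},t_{j,w}]=1$. Thus all the relations of the semidirect product hold.
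\smallskip
{\it Its homology.} Define the {\it type} of a cell of $Y^k$, or of $E$, as the set $I\subseteq\{1,\ldots,k\}$ of those factors in which it is a circle. A circle has zero cellular boundary, so the chain complex of $E$ is the direct sum of the subcomplexes $C_I$ spanned by the cells of each type.
\par
A cell of type $\{1,\ldots,k\}$ in $Y^k$ is a product of circles at some points $v_1,\ldots,v_k$. Two such cells lie in one $\Lambda$-orbit exactly when they have the same sum $v=v_1+\cdots+v_k$. So $E$ has one cell $e_v$ of this type for each $v\in\Z^d$, and $e_v$ is a $k$-cycle.
\par
The remaining cells form a subcomplex $E'$. For a proper subset $I$, the group $\Lambda$ is transitive on the possible positions $(v_i)_{i\in I}$ of the circles. Hence, up to a shift of degree, $C_I$ is the chain complex of the quotient of $(\R^d)^{k-|I|}$ by the group of translations $\{\lambda\in\Lambda:\lambda_i=0\hbox{ for }i\in I\}$. This quotient is homotopy equivalent to a torus or a point. Therefore $H_*(E')$ is finite-dimensional.
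\smallskip
{\it Its self-maps.} An admissible map $\alpha(v)=Dv+c$ extends to a cellular self-map of $Y$ that is affine on $\R^d$ and carries the circle at $v$ to the circle at $\alpha(v)$. The same holds for its linear part $D$. The self-map $\alpha\times D\times\cdots\times D$ of $Y^k$ is equivariant with respect to $\lambda\mapsto D\lambda=(D\lambda_1,\ldots,D\lambda_k)$. So it descends to $\hat\alpha:E\to E$, and
$$\hat\alpha(E')\subseteq E',\qquad \hat\alpha(e_v)=e_{\alpha(v)}.$$
The induced endomorphism of $K$ is
$$\lambda\mapsto D\lambda,\qquad t_{1,v}\mapsto t_{1,\alpha(v)},\qquad t_{i,v}\mapsto t_{i,Dv}\quad(i>1).$$
It is injective on $L^k$ and on $\Lambda$, hence on $K$.
\smallskip
{\it Gluing.} Take a wedge of copies $E_p$ of $E$, one for each $p\in P$, joined at vertices. For each rule $(p,\alpha(v))\sim(q,\beta(v))$ attach a cylinder $E\times[0,1]$, one end to $E_p$ by $\hat\alpha$ and the other to $E_q$ by $\hat\beta$. Call the result $X$. A graph of aspherical complexes with $\pi_1$-injective attaching maps is aspherical ([8], Theorem 1B.11). So $H_k(X)=H_k(G)$ for $G=\pi_1(X)$. The group $G$ is an HNN extension of a free product of copies of $K$, with one stable letter for each rule, and the formulas above give a finite presentation of it explicitly.
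\par
Let $X'\subset X$ be the union of the copies of $E'$ and of $E'\times[0,1]$. By the Mayer--Vietoris sequence $C=\dim H_k(X')$ is finite. Outside $X'$ there are only the $k$-cells $e_{p,v}$, $(p,v)\in P\times\Z^d$, and one $(k+1)$-cell for each rule and each $v$, with boundary $\pm(e_{q,\beta(v)}-e_{p,\alpha(v)})$. Hence $\dim H_k(X,X')=\cl(R)$. In the exact sequence
$$H_k(X')\longrightarrow H_k(X)\longrightarrow H_k(X,X')$$
the second map is onto, because every $e_{p,v}$ is a cycle in $X$. Both inequalities follow. QED.
\medskip\noindent
{\bf Example 1.1.1.} Let $d=1$, let $P$ be a point, and take the rules $2v\sim v$ and $2v+1\sim 6v+4$. Then $b_k(G)$ is finite if and only if the graph of the Collatz map on $\Z$ has finitely many components.

\bigskip\noindent
{\bf 2. From oracle machines to systems of rules.}
\medskip\noindent
{\bf Definitions.} As in [15], ordinary Turing machines have {\it order} $1$, and a machine of {\it order} $r+1$ has an oracle for the halting problem of machines of order $r$. The {\it third busy beaver function} $B_3(n)$ is the longest running time of a machine of order $3$ with $\leq n$ states that halts on the empty tape.
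\par
A {\it counter machine} has finitely many states and finitely many counters, each holding a natural number. Each state, except possibly a stop state, carries one instruction. This is either ``add $1$ to counter $i$ and go to $q$'', or ``if counter $i$ is positive, subtract $1$ from it and go to $q$; otherwise go to $q'$''.
\medskip
We need two textbook facts. The first is Post's theorem ([16], Chapter IV): every $\Sigma_2$ predicate can be decided by a machine of order $3$, and every predicate decided by such a machine is $\Sigma_3$. Here $\Sigma_2$ and $\Sigma_3$ mean $\exists\forall$ and $\exists\forall\exists$ followed by a decidable predicate. The second is the universality of counter machines [14]: from a program enumerating a set $W\subseteq\N$ one can compute a counter machine that, started with $a$ in its input counter and $0$ in the others, stops if and only if $a\in W$.
\par
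The next lemma is Proposition 3.3 of [15]. In place of moving markers we use the familiar device of recording the last change of a monotone sequence.
\medskip\noindent
{\bf Lemma 2.1.} Let $Q$ be a decidable predicate. Let $\mu$ be the least $j$ such that $\forall m\exists l\ Q(j,m,l)$, with $\mu=\infty$ if there is none. From a program for $Q$ one can compute an enumeration of a set $W$ with $|\N\setminus W|=\mu$.
\medskip\noindent
{\bf Proof of Lemma 2.1:} Let $h_j(s)$ be the largest $r\leq s$ such that
$$(\exists i\leq j)\ (\forall m<r)\ (\exists l\leq s)\ Q(i,m,l).$$
This function is computable and nondecreasing in $s$, and $h_j$ is bounded exactly when $j<\mu$. Enumerate the pair $(j,s)$ if $h_j(s')=h_j(s)$ for some $s'<s$, or if $h_j(s')>h_j(s)$ for some $s'>s$. A pair is left out exactly when $s$ is the first point at which $h_j$ attains a maximum. So one pair is left out for each $j<\mu$, and no others. Identify $\N^2$ with $\N$. QED.
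\medskip\noindent
{\bf Corollary 2.1.1.} From a machine $T$ of order $3$ and its input one can compute an enumeration of a set $W$ such that $\N\setminus W$ is finite if and only if $T$ halts. In that case $|\N\setminus W|$ is at least the running time of $T$.
\medskip
Indeed, by Post's theorem ``$T$ halts after exactly $\tau$ steps'' has the form $\exists u\forall m\exists l\ Q(\tau,u,m,l)$, with $T$ and its input as parameters. As in [15], code $(\tau,u)$ by the single number $j=2^\tau(2u+1)-1\geq\tau$, and apply the lemma.
\medskip\noindent
{\bf Proposition 2.2.} From an enumeration of $W\subseteq\N$ one can compute a system of rules $R$ with $\cl(R)=1+|\N\setminus W|$.
\medskip\noindent
{\bf Proof of Proposition 2.2:} {\it A machine with the right number of components.} Let $M$ be a counter machine that stops exactly on $W$. Add four counters $x,y,z,w$, and form the following counter machine, which has no stop state.
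\smallskip
\item{(1)} Empty all counters except $x$ and $y$.
\item{(2)} Add $1$ to $y$. Then add $y$ to $z$, and add $x$ to the input counter of $M$. (To add one counter to another, move the source into $w$ one unit at a time. Then empty $w$, giving each unit to both the source and the target.)
\item{(3)} Run $M$ from its initial state. Before each step of $M$, go to (1) if $z=0$, and otherwise subtract $1$ from $z$. If $M$ stops, go to (4).
\item{(4)} Empty all counters, and repeat (4).
\smallskip\noindent
Let $P$ be its set of states, $d$ its number of counters, and $f:P\times\N^d\to P\times\N^d$ the map sending a configuration to the next one. Two configurations lie in the same component of the graph of $f$ if and only if their forward orbits meet.
\par
Write $[a,b]$ for the configuration at the beginning of (2) with $x=a$, $y=b$ and all other counters empty. Each of (1), (2), (3) is left after finitely many steps, wherever in it we start and whatever the counters hold, because each of its loops runs down a counter. So {\it every} orbit either enters (4), or performs (1) from its beginning and reaches some $[a,b]$. All orbits that enter (4) meet, at the beginning of (4) with all counters empty.
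\par
From $[a,b]$ the machine goes on to (4) if $M$ stops on $a$ within $b+1$ steps, and to $[a,b+1]$ if not. So besides the component of (4) there is exactly one component for each $a\notin W$, the one containing all $[a,b]$. The number of components is therefore $1+|\N\setminus W|$. Note also that
$$\hbox{along every orbit, each counter is empty at some moment.}\eqno(*)$$
This is clear for orbits that enter (4). On the other orbits, all counters but $x$ and $y$ are empty at $[a,b]$, and these two are emptied in the course of (2).
\smallskip
{\it Passing to affine rules.} For $m\in\Z$ let $\nu(m)$ be the exponent of $3$ in the nonzero integer $2m+1$. Then
$$\nu(3m+1)=\nu(m)+1,\qquad \nu(3m)=\nu(3m+2)=0.$$
Applying $\nu$ to all coordinates gives a surjection $\nu:P\times\Z^d\to P\times\N^d$. In each rule below we display only the state and the $i$th coordinate; the other coordinates are arbitrary and unchanged. If the instruction at $p$ adds $1$ to counter $i$, take the rule
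$$(p,m)\sim(q,3m+1).$$
If it tests counter $i$, take the rules
$$(p,3m+1)\sim(q,m),\quad (p,3m)\sim(q',3m),\quad (p,3m+2)\sim(q',3m+2).$$
Read from left to right, these rules define a self-map $F$ of $P\times\Z^d$ with $\nu F=f\nu$. Finally, for all $p$ and $i$ take the rules
$$(p,3m)\sim(p,3m+2),\qquad (p,3m+2)\sim(p,3m+3).$$
They preserve $\nu$, and they allow us to replace a coordinate on which $\nu$ vanishes by any other integer on which $\nu$ vanishes.
\par
We claim that $\nu(\xi)=\nu(\eta)$ implies $\xi\sim\eta$. Changing one coordinate at a time, we may assume that $\xi$ and $\eta$ differ only in the $i$th coordinate. Then for every $n$ the points $F^n\xi$ and $F^n\eta$ have the same image under $\nu$ and agree outside the $i$th coordinate. By $(*)$ we can choose $n$ so that counter $i$ is empty. The last rules now give $\xi\sim F^n\xi\sim F^n\eta\sim\eta$, as claimed.
\par
Every rule relates points that lie over one component of the graph of $f$. Conversely, if $f^n\nu(\xi)=f^{n'}\nu(\eta)$, the claim gives $\xi\sim F^n\xi\sim F^{n'}\eta\sim\eta$. Thus $\nu$ induces a bijection between classes and components. QED.

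\bigskip\noindent
{\bf 3. Betti numbers in a fixed dimension.}
\medskip
The {\it length} of a finite presentation is its number of generators plus the total length of its relators. Let $b_k(N)$ be the largest finite value of $b_k(G)$ over the groups $G$ that have a presentation of length $\leq N$.
\medskip\noindent
{\bf Theorem 3.1} ([15], Theorem 3.2). For every $k\geq 3$ there are computable functions $f_1,f_2$ such that, for all $n$,
$$b_k(n)\leq B_3(f_1(n))\qquad\hbox{and}\qquad B_3(n)\leq b_k(f_2(n)).$$
\medskip
Only the first inequality needs any further preparation. The following lemma takes the place of the double limit used in [15].
\medskip\noindent
{\bf Lemma 3.2.} The statement $b_k(G)\geq r$ is a $\Sigma_2$ predicate of $k$, $r$ and a finite presentation of $G$.
\medskip\noindent
{\bf Proof of Lemma 3.2:} Represent chains of the bar complex of $G$ by finite rational combinations of tuples of words. The equalities between words that hold in $G$ can be enumerated, and a chain is zero exactly when finitely many of them make all its terms cancel. So the expressions representing zero can be enumerated. Hence so can those representing cycles and those representing boundaries. Now $b_k(G)\geq r$ says that there exist $r$ cycles of degree $k$ such that no nontrivial rational combination of them ever appears in the list of boundaries. This has the form $\exists\forall$. QED.
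\medskip\noindent
{\bf Proof of Theorem 3.1:} Given a finite presentation of $G$, Lemma 3.2 and Post's theorem let us write down a machine of order $3$ that tests $b_k(G)\geq r$ for $r=1,2,\ldots$ and halts at the first failure. If $b_k(G)$ is finite, this machine halts after at least $b_k(G)$ steps. Let $f_1(n)$ be the largest number of states of the machines obtained from the finitely many presentations of length $\leq n$. This proves the first inequality.
\par
Given a machine $T$ of order $3$ with empty input, apply Corollary 2.1.1, Proposition 2.2 and Proposition 1.1 in turn. Whether or not $T$ halts, this computes a finite presentation of a group $G_T$ with
$$1+|\N\setminus W|\leq b_k(G_T)\leq 1+|\N\setminus W|+C,\qquad C<\infty.$$
If $T$ halts, then $b_k(G_T)$ is finite and exceeds the running time of $T$. Let $f_2(n)$ be the largest length of the presentations obtained from the finitely many $T$ with $\leq n$ states. Taking for $T$ a machine that halts after $B_3(n)$ steps gives the second inequality. QED.

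\bigskip\noindent
{\bf 4. Betti numbers in all dimensions at once.}
\medskip
The complexes of section 1 are finite-dimensional, so they cannot control infinitely many Betti numbers. For that purpose we combine Lemmas 2.1 and 3.2 with the method of [2] and [3] (see also [5]), whose suspension construction goes back to D. Kan and W. Thurston [10]. Over $\Q$ the method is short enough to give in full.
\medskip\noindent
{\bf Theorem 4.1.} A sequence $\beta_1,\beta_2,\ldots$ in $\N\cup\{\infty\}$ is the sequence of Betti numbers of a finitely presented group if and only if $\beta_1,\beta_2$ are finite and $\beta_n\geq r$ is a $\Sigma_2$ predicate of $n$ and $r$. A presentation can be computed from $\beta_1$, $\beta_2$ and a $\Sigma_2$ formula.
\medskip\noindent
{\bf Corollary 4.1.1} ([15], Theorem 3.1). (a) For every finitely presented $G$, the function $n\mapsto b_n(G)$, left undefined where it is infinite, is computable by a machine of order $3$.
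\par\noindent
(b) Let a machine $T$ of order $3$ compute a partial function $g$ defined at $1$ and $2$. Then there is a finitely presented $G$ such that $b_n(G)$ is finite exactly when $g(n)$ is defined, and then $b_n(G)\geq g(n)$. A presentation satisfying these conditions for $n\geq 3$ can be computed from $T$. One satisfying them for all $n$ can be computed from $T$ and upper bounds for $g(1),g(2)$.
\medskip
Part (a) follows from Post's theorem. For (b), make $T$ count up to its output before halting. For $n\geq 3$ let $\beta_n$ be the number $\mu$ that occurs in Corollary 2.1.1 for $T$ with input $n$. Then $\beta_n\geq r$ reads $(\forall j<r)\exists m\forall l\ \neg Q$, which is $\Sigma_2$. Take $\beta_1,\beta_2$ to be the given bounds, or zero if none are given.
\par
The effectiveness assertion in [15] has to be understood as in (b). Indeed, $b_1(G)$ is at most the number of generators, whereas $g(1)$ has no computable bound in terms of $T$.
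\medskip\noindent
{\bf Proof of Theorem 4.1:} The conditions are necessary by Lemma 3.2 and because a finitely presented group has a classifying space with finite $2$-skeleton.
\par
For the converse we use Higman's theorem [9]: a group with generators $x_0,x_1,\ldots$ and a recursively enumerable set of relators embeds in a finitely presented group. The image of $x_i$ is computable from $i$, since the standard preliminary embedding in a two-generator group is given by explicit words. Apply this once, to the free product of the groups defined by all such recursive presentations. We get a finitely presented group $U$, and an algorithm that turns any recursive presentation into an embedding in $U$.
\smallskip
{\it An acyclic group containing $U$.} The HNN extension of $U\times U$ that conjugates $(1,u)$ to $(u,u)$ embeds in $U$. So there is an embedding $\iota:U\times U\to U$ for which $\psi(u)=\iota(1,u)$ and $\delta(u)=\iota(u,u)$ induce the same map on homology. Put $\phi(u)=\iota(u,1)$. We show by induction that $\phi^n$ vanishes on $H_i(U)$ for $0<i\leq n$. If $\theta=\phi^{n-1}$ vanishes for $0<i<n$, then by the K\"unneth formula $u\mapsto(\theta u,\theta u)$ sends $h\in H_n(U)$ to $\theta h\otimes 1+1\otimes\theta h$. Applying $\iota$ gives $\delta\theta h=\phi\theta h+\psi\theta h$, so $\phi^nh=0$.
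\par
Thus $1-\phi$ is invertible on $H_n(U)$ for every $n>0$. By the Mayer--Vietoris sequence, the inclusion of $\langle t\rangle$ in the HNN extension $\langle U,t\mid tut^{-1}=\phi(u)\rangle$ is a homology isomorphism. Amalgamate this extension with the infinite dihedral group, identifying $t$ with a nontrivial translation. The dihedral group is rationally acyclic, so the result is a rationally acyclic finitely presented group $A\supset U$.
\smallskip
{\it Suspension.} For a recursively presented group $J$, embedded in $U$ as above, put $SJ=A*_JA$. This group is finitely generated and recursively presented, and $\tilde H_{n+1}(SJ)\cong\tilde H_n(J)$ by the Mayer--Vietoris sequence. Hence $SSJ$ has a finite presentation, computable from that of $J$. Its first two Betti numbers vanish, and $b_{n+2}(SSJ)=b_n(J)$ for $n\geq 1$.
\smallskip
{\it The choice of $J$.} Let $\Gamma_n$ be the semidirect product of $\Z^n$ with the finite group that changes the signs of an even number of coordinates. Its homology is the invariant part of the exterior algebra of $\Q^n$. This is $\Q$ in degrees $0$ and $n$, and zero otherwise.
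\par
The statement $\beta_n\leq j$ has the form $\forall\exists$, so Lemma 2.1 enumerates sets $W_n$ with $|\N\setminus W_n|=\beta_n$, uniformly in $n$. Take the free product of copies $\Gamma_{n,a}$ of $\Gamma_n$, for $n\geq 1$ and $a\in\N$, and kill $\Gamma_{n,a}$ when $a$ appears in $W_{n+2}$. This is a recursive presentation of a group $J$ with $b_n(J)=\beta_{n+2}$. The free product of $SSJ$ with $\beta_1$ copies of $\Gamma_1$ and $\beta_2$ copies of $\Gamma_2$ has the required Betti numbers. QED.
\medskip\noindent
{\bf Remark 4.1.2.} Question 3.4 of [15] asks whether $b_n(G)=g(n)$ can always be achieved in Corollary 4.1.1(b). It cannot. The characteristic function of a $\Pi_2$-complete set is computable by a machine of order $3$, but for this function $g(n)\geq 1$ is not a $\Sigma_2$ predicate.

\bigskip\noindent
{\bf References:}
\medskip\noindent
[1] S. Aanderaa, D. E. Cohen, ``Modular machines, the word problem for finitely presented groups and Collins' theorem'', in ``Word Problems II'', North-Holland, 1980, 1--16.
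\par\noindent
[2] G. Baumslag, E. Dyer, A. Heller, ``The topology of discrete groups'', J. Pure Appl. Algebra 16(1980), 1--47.
\par\noindent
[3] G. Baumslag, E. Dyer, C. Miller, ``On the integral homology of finitely presented groups'', Topology 22(1983), 27--46.
\par\noindent
[4] R. Bieri, ``Homological dimension of discrete groups'', Queen Mary College Mathematics Notes, 1976.
\par\noindent
[5] M. Bridson, ``The homology of groups, profinite completions, and echoes of Gilbert Baumslag'', in ``Elementary Theory of Groups and Group Rings, and Related Topics'', De Gruyter, 2020, 11--28.
\par\noindent
[6] J. Conway, ``Unpredictable iterations'', Proc. 1972 Number Theory Conference, Univ. of Colorado, Boulder, 49--52.
\par\noindent
[7] \L. Grabowski, ``On Turing dynamical systems and the Atiyah problem'', arXiv:1004.2030.
\par\noindent
[8] A. Hatcher, ``Algebraic topology'', Cambridge University Press, 2002.
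\par\noindent
[9] G. Higman, ``Subgroups of finitely presented groups'', Proc. Roy. Soc. London Ser. A 262(1961), 455--475.
\par\noindent
[10] D. Kan, W. Thurston, ``Every connected space has the homology of a $K(\pi,1)$'', Topology 15(1976), 253--258.
\par\noindent
[11] I. Kazachkov, ``The membership problem for right-angled Artin groups and mapping class groups'', arXiv:2611.37215.
\par\noindent
[12] S. Kurtz, J. Simon, ``The undecidability of the generalized Collatz problem'', Lecture Notes in Computer Science 4484, Springer, 2007, 542--553.
\par\noindent
[13] P. Michel, ``Homology of groups and third busy beaver function'', Internat. J. Algebra Comput. 20(2010).
\par\noindent
[14] M. Minsky, ``Computation: finite and infinite machines'', Prentice-Hall, 1967.
\par\noindent
[15] A. Nabutovsky, S. Weinberger, ``Betti numbers of finitely presented groups and very rapidly growing functions'', Topology 46(2007); arXiv:math/0610759.
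\par\noindent
[16] R. Soare, ``Recursively enumerable sets and degrees'', Springer, 1987.
\par\noindent
[17] J. Stallings, ``A finitely presented group whose 3-dimensional integral homology is not finitely generated'', Amer. J. Math. 85(1963), 541--543.
\bye
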